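\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Partial independent transversals by switching one vertex at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $r>d\ge 0$ and $q=\lfloor \frac{r}{d+1}\rfloor$. Haxell, Mittal and Zhao proved that an $r$-partite graph of maximum degree at most $\Delta$ has an independent set meeting $r-d$ of its parts, provided that the size of each part exceeds both $2\Delta(1-\frac{4d+5}{4r})$ and $2\Delta(1-\frac1q)$. We give a short and self-contained proof of this theorem. The method also shows that, under the first bound alone, the only obstruction is a collection of $d+1$ disjoint sets of parts, none of which has an independent transversal. This strengthens both of their theorems for odd $q$.
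\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be an $r$-partite graph with parts $V_1,\dots,V_r$. A \emph{partial independent transversal}, or \emph{partial IT}, is an independent set that contains at most one vertex of each part, and a \emph{$t$-IT} is a partial IT of size $t$. An \emph{IT of a set $S$ of parts} is an independent set formed by choosing one vertex from every part in $S$.

Bollob\'as, Erd\H{o}s and Szemer\'edi \cite{BES} asked, in complementary form, how large the parts must be in terms of the maximum degree to force an $r$-IT. The analogous question for $(r-d)$-ITs was taken up by Lo, Treglown and Zhao \cite{LTZ} and by Haxell, Mittal and Zhao \cite{HMZ}. Following \cite{HMZ}, write $n(r,d+1,\Delta)$ for the largest $n$ such that some $r$-partite graph with maximum degree at most $\Delta$ and parts of size at least $n$ has no $(r-d)$-IT. The case $d=0$ was settled by Haxell \cite{Ha01}, Szab\'o and Tardos \cite{ST}, and Haxell and Szab\'o \cite{HS}: for $r\ge2$,
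\begin{equation}\label{eq:full}
n(r,1,\Delta)=\begin{cases}
\left\lfloor 2\Delta\left(1-\frac1r\right)\right\rfloor & \text{for even $r$,}\\[2pt]
\left\lfloor 2\Delta\left(1-\frac1{r-1}\right)\right\rfloor & \text{for odd $r$.}
\end{cases}
\end{equation}

Our main purpose is to give a simple proof of the following theorem, which determines $n(r,d+1,\Delta)$ whenever $q$ is even and $q\ge\frac{4r}{4d+5}$.

\begin{theorem}[{\cite[Theorem 1.1]{HMZ}}]\label{thm:main}
Let $r>d\ge0$ be integers and $q=\lfloor \frac r{d+1}\rfloor$. Suppose that $G$ is an $r$-partite graph with maximum degree at most $\Delta$ in which every part has more than
\[
\max\left\{2\Delta\left(1-\frac{4d+5}{4r}\right),\ 2\Delta\left(1-\frac1q\right)\right\}
\]
vertices. Then $G$ has an $(r-d)$-IT.
\end{theorem}

The proof in \cite{HMZ} extends the \emph{induced matching configurations} of Haxell and Szab\'o \cite{HS}. In a counterexample it finds an induced matching that arranges some of the parts into $d+1$ trees and dominates these parts. The difficult step is to show that each tree is dominated by its own matching vertices. For this the whole matching is replaced at once, by an independent transversal of an auxiliary multipartite graph. The existence of that transversal needs a second domination argument and a case analysis \cite[Lemmas 3.12--3.14]{HMZ}.

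We keep this outline and the final count, and make two changes. First, we obtain the matching from a single lexicographic minimization. Every other configuration of the same size is then a minimizer too, and so it dominates automatically. This takes the place of the feasible pairs and the algorithm of \cite{HMZ}. Second, we replace one vertex at a time. Each matching vertex has more than $\Delta/2$ possible substitutes, so a vertex $x$ with two neighbors in the matching cannot be adjacent to all the substitutes for both. Hence we can remove neighbors of $x$ from the matching until just one is left. The auxiliary graph and the case analysis disappear, and no outside result is needed.

The same two ideas lead to a structural statement that does not involve $q$.

\begin{theorem}\label{thm:structure}
Let $r>d\ge0$ be integers. Suppose that $G$ is an $r$-partite graph with maximum degree at most $\Delta$ in which every part has more than $2\Delta\left(1-\frac{4d+5}{4r}\right)$ vertices. If $G$ has no $(r-d)$-IT, then there are $d+1$ pairwise disjoint sets of parts, none of which has an IT.
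\end{theorem}

Conversely, $d+1$ such sets clearly rule out an $(r-d)$-IT. Thus in this range the problem reduces to the case $d=0$, and \eqref{eq:full} gives the following.

\begin{corollary}\label{cor:odd}
Let $r=q(d+1)+k$ with $0\le k\le d$. If $q\ge3$ is odd, then
\[
n(r,d+1,\Delta)\le\max\left\{2\Delta\left(1-\frac{4d+5}{4r}\right),\ 2\Delta\left(1-\frac1{q-1}\right)\right\}.
\]
\end{corollary}

\begin{corollary}\label{cor:exact}
Let $r=q(d+1)+k$ with $0\le k\le d$. If $q$ is odd and $q\ge 4d+4k+5$, then $n(r,d+1,\Delta)=\left\lfloor2\Delta\left(1-\frac1{q-1}\right)\right\rfloor$.
\end{corollary}

Corollary~\ref{cor:odd} contains both theorems of \cite{HMZ} for odd $q$. Theorem~1.3 there assumes $k=0$ and has the smaller fraction $\frac q{q^2-1}$ in place of $\frac1{q-1}$. Theorem~1.4 there has the smaller fraction $\frac{6d+7}{6r}$ in place of $\frac{4d+5}{4r}$. In particular, we recover the bound $n(6,2,\Delta)\le\frac54\Delta$. The conclusion of Corollary~\ref{cor:exact} was obtained in \cite[Corollary 1.6]{HMZ} for $q\ge6d+6k+7$.

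\subsection{Notation}
We assume $\Delta\ge1$, since the case $\Delta=0$ is trivial. Parts are allowed to be empty. The \emph{deficiency} of a multipartite graph is the number of parts missed by a largest partial IT. For a set $S$ of parts, $V_S$ denotes their union. For a vertex set $X$, let $N(X)$ be the set of vertices that have a neighbor in $X$. We say that $X$ \emph{dominates} $W$ if $W\subseteq N(X)$, in which case $|W|\le\Delta|X|$. We abbreviate $X\cup\{a\}$ and $X\setminus\{a\}$ to $X+a$ and $X-a$.

A set of edges inside $V_S$ defines a multigraph on $S$, in which each edge joins the two parts containing its ends. If this multigraph is a forest, we say that the edges \emph{form a forest on $S$}. Its components, including single parts, are its \emph{trees}, and we regard them as sets of parts. Once a root is chosen in each tree, the \emph{lower end} of an edge is its end in the part farther from the root. Every part of $S$ that is not a root contains exactly one lower end, and the roots contain none.

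\subsection{Organization}
The two corollaries are derived in Section~\ref{sec:cor}. Section~\ref{sec:main} contains the entire proof of Theorem~\ref{thm:main}. In Section~\ref{sec:structure} we continue the argument to prove Theorem~\ref{thm:structure}, and Section~\ref{sec:remarks} contains some remarks.

\section{Proofs of corollaries}\label{sec:cor}

In this section we assume Theorem~\ref{thm:structure}. This is the only place where \eqref{eq:full} is used.

\begin{proof}[Proof of Corollary~\ref{cor:odd}]
Suppose that $G$ has maximum degree at most $\Delta$, parts larger than the stated maximum, and no $(r-d)$-IT. The smallest of the $d+1$ sets given by Theorem~\ref{thm:structure} has at most $q$ parts. Enlarging it if necessary, we obtain $q$ parts with no IT, each of size greater than $2\Delta(1-\frac1{q-1})$. This contradicts \eqref{eq:full}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
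The condition $q\ge4d+4k+5$ is equivalent to $\frac{4d+5}{4r}\ge\frac1{q-1}$, so the upper bound follows from Corollary~\ref{cor:odd}. For the lower bound we use the construction of \cite[Section 2]{HMZ}. Take $d+1$ disjoint copies of a $q$-partite graph attaining \eqref{eq:full}, together with $k$ large parts of isolated vertices. Every partial IT misses a part in each copy.
\end{proof}

\section{Configurations and proof of Theorem~\ref{thm:main}}\label{sec:main}

We begin with Haxell's alternating tree argument \cite{Ha95,Ha11}, in a form that allows any deficiency.

\begin{definition}\label{def:chain}
Let $G$ be a multipartite graph with deficiency $D\ge1$. A \emph{chain} $(T;x_1,\dots,x_m)$ consists of a largest partial IT $T$ and $m\ge0$ distinct vertices such that, with $Y_i=N(x_i)\cap T$, the following hold for every $i$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the part containing $x_i$ is missed by $T$ or meets $Y_1\cup\dots\cup Y_{i-1}$;
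\item $x_i$ has no neighbor in $\{x_1,\dots,x_{i-1}\}\cup Y_1\cup\dots\cup Y_{i-1}$.
\end{enumerate}
A chain is \emph{optimal} if its \emph{signature} $(|Y_1|,\dots,|Y_m|,\infty)$ is lexicographically least among all chains.
\end{definition}

Given a chain, put $X=\{x_1,\dots,x_m\}$ and $Y=Y_1\cup\dots\cup Y_m$. The sets $Y_i$ are disjoint by (b). The \emph{support} of the chain is the set $S$ of parts that are missed by $T$ or meet $Y$, so $|S|=D+|Y|$.

\begin{lemma}\label{lem:chain}
In an optimal chain every $Y_i$ is nonempty, and $X\cup Y$ dominates $V_S$. In particular, $V_S$ is dominated by at most $2(|S|-D)$ vertices.
\end{lemma}

\begin{proof}
Suppose $Y_j=\emptyset$. Since $T$ is largest, it meets the part of $x_j$, and by (a) it does so in a vertex $y\in Y_i$ with $i<j$. By (b), $x_j$ is adjacent to none of $x_1,\dots,x_i$. Hence $(T-y+x_j;x_1,\dots,x_i)$ is a chain with signature $(|Y_1|,\dots,|Y_{i-1}|,|Y_i|-1,\infty)$, contrary to optimality.

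So every $Y_i$ is nonempty. A vertex of $V_S$ with no neighbor in $X\cup Y$ would therefore differ from all the $x_i$, and appending it to the chain would lower the signature. Finally, $|X|\le|Y|=|S|-D$.
\end{proof}

From now on we work under the following assumption.

\begin{setup}\label{setup}
The graph $G$ is $r$-partite, has maximum degree at most $\Delta$ and deficiency $D\ge1$, and satisfies
\begin{equation}\label{eq:size}
|V_S|>\left(2(|S|-D)-\tfrac12\right)\Delta\qquad\text{for every nonempty set $S$ of parts.}
\end{equation}
The number of vertices $x_i$ in an optimal chain of $G$ is denoted by $m$.
\end{setup}

Any graph as in Theorem~\ref{thm:main} or~\ref{thm:structure} that has no $(r-d)$-IT satisfies Setup~\ref{setup}. Indeed, $D\ge d+1$, and since $|S|\le r$ we have
\[
|V_S|>2\Delta|S|\left(1-\frac{4d+5}{4r}\right)\ge\left(2(|S|-d-1)-\tfrac12\right)\Delta .
\]
Note that, by \eqref{eq:size}, it takes at least $2(|S|-D)$ vertices to dominate $V_S$.

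The next definition is a variant of the induced matching configurations of \cite{HS,HMZ}. It prescribes the size of the matching and does not ask for domination.

\begin{definition}\label{def:conf}
A \emph{configuration} $(I,S)$ consists of a set $S$ of parts and a set $I\subseteq V_S$ of $2m$ vertices such that
\begin{itemize}
\item $G[I]$ is a perfect matching whose edges form a forest on $S$ with $D$ trees, and
\item the parts outside $S$ have an IT $T_0$ with no neighbor in $I$.
\end{itemize}
Two configurations are \emph{similar} if they have the same trees, as sets of parts.
\end{definition}

Thus $|S|=m+D$, and $|I\cap V_C|=2(|C|-1)$ for each tree $C$. The \emph{partner} of $v\in I$ is its neighbor in $I$. For any choice of roots, the lower ends together with $T_0$ form a partial IT that misses exactly the $D$ roots. This is a largest partial IT.

\begin{lemma}\label{lem:conf}
Under Setup~\ref{setup} a configuration exists, and every configuration $(I,S)$ has the following properties.
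\begin{enumerate}[label=\textup{(\roman*)}]
\item $I$ dominates $V_S$.
\item For any vertex $x$, we can choose $T_0$ to have no neighbor in $I+x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an optimal chain, with support $S$. By Lemma~\ref{lem:chain} and \eqref{eq:size}, we have $m+|Y|\ge2(|S|-D)=2|Y|$. As the $Y_i$ are disjoint and nonempty, each consists of a single vertex $y_i$. So the optimal signature is $(1,\dots,1,\infty)$, with $m$ ones. By (b), $X\cup Y$ induces the matching $x_1y_1,\dots,x_my_m$. Starting from the $D$ parts missed by $T$, each of these edges in turn attaches a new part to an earlier one, by (a). Hence $(X\cup Y,S)$ is a configuration, with $T_0=T\setminus Y$.

Now let $(I,S)$ be any configuration.

(i) Choose roots, and list the edges of $G[I]$ as $x_1y_1,\dots,x_my_m$ in order of nondecreasing distance from the roots, where the $y_i$ are the lower ends. Then $(T_0\cup\{y_1,\dots,y_m\};x_1,\dots,x_m)$ is a chain with support $S$ and $Y_i=\{y_i\}$ for all $i$. It has the optimal signature, so Lemma~\ref{lem:chain} applies.

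(ii) Delete $N(I+x)$ from the parts outside $S$. If what remains of these parts has no IT, then Lemma~\ref{lem:chain} gives a set $S'$ of parts outside $S$ such that $V_{S'}\setminus N(I+x)$ is dominated by at most $2(|S'|-1)$ vertices. By (i), $V_{S\cup S'}$ is then dominated by at most
\[
2m+1+2(|S'|-1)=2(|S\cup S'|-D)-1
\]
vertices, contrary to \eqref{eq:size}.
\end{proof}

Part (ii) is the argument of \cite[Lemma 3.8]{HMZ}. The switch in the next lemma goes back to \cite[Lemma 3.1]{HS}; see also \cite[Lemma 3.11]{HMZ}.

\begin{lemma}\label{lem:switch}
Let $(I,S)$ be a configuration. Suppose that $x\in V_S$ has exactly one neighbor $v$ in $I$, and let $w$ be the partner of $v$. Then $x$ and $v$ lie in the same tree, and $(I-w+x,S)$ is a configuration similar to $(I,S)$.
\end{lemma}

\begin{proof}
Choose $T_0$ as in Lemma~\ref{lem:conf}(ii). Choose roots so that the part of $x$ is a root and, if $v$ lies in another tree, so is the part of $v$. The lower ends and $T_0$ form a largest partial IT that misses the part of $x$. Hence $x$ has a neighbor in this set, and that neighbor can only be $v$. So $v$ is a lower end. In particular its part is not a root, and $v$ lies in the same tree as $x$.

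Since $v$ is a lower end, deleting $vw$ separates the part of $v$ from the root, and adding $vx$ joins the two pieces again. The set $I-w+x$ induces a perfect matching and has no neighbor in $T_0$.
\end{proof}

We now come to the key step.

\begin{lemma}\label{lem:clean}
For every configuration $(I,S)$ and every $x\in V_S$, there is a similar configuration $(I',S)$ such that $I\setminus N(x)\subseteq I'$ and $x$ has exactly one neighbor in $I'$.
\end{lemma}

\begin{proof}
For $v\in I$, let $A_v$ be the set of vertices of $V_S$ whose only neighbor in $I$ is $v$. The rest of $V_S$ is dominated by $I-v$, so \eqref{eq:size} gives
\begin{equation}\label{eq:half}
|A_v|\ge|V_S|-(2m-1)\Delta>\Delta/2 .
\end{equation}
Suppose that $x$ has two neighbors $w_1,w_2\in I$, with partners $v_1,v_2$. The sets $A_{v_1}$ and $A_{v_2}$ are disjoint, so together they have more than $\Delta$ vertices. Hence, for some $i\in\{1,2\}$, there is a vertex $a\in A_{v_i}$ that is not adjacent to $x$. By Lemma~\ref{lem:switch}, replacing $w_i$ by $a$ gives a similar configuration. It contains $I\setminus N(x)$, and $x$ has one neighbor fewer in it. Repeat this until $x$ has at most one neighbor. By Lemma~\ref{lem:conf}(i), it then has exactly one.
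\end{proof}

\begin{lemma}\label{lem:own}
If $C$ is a tree of a configuration $(I,S)$, then $I\cap V_C$ dominates $V_C$.
\end{lemma}

\begin{proof}
Suppose that $x\in V_C$ has no neighbor in $I\cap V_C$, and take $I'$ from Lemma~\ref{lem:clean}. Then $I'\cap V_C$ contains $I\cap V_C$. By Lemma~\ref{lem:switch}, it also contains the neighbor of $x$ in $I'$. This is impossible, because both sets have $2(|C|-1)$ elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $G$ has no $(r-d)$-IT. Then Setup~\ref{setup} holds with $D\ge d+1$. Take a configuration and let $C$ be its smallest tree, so that $|C|\le q$. By Lemma~\ref{lem:own},
\[
2\Delta(|C|-1)\ge|V_C|>2\Delta|C|\left(1-\frac1q\right)\ge2\Delta(|C|-1),
\]
a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:structure}}\label{sec:structure}

Assume Setup~\ref{setup}. Fix a configuration $(I,S)$ and one of its trees $C$, and let $c=|C|$. We will show that $C$ has no IT. We first rule out ITs that lie close to a small dominating set.

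\begin{lemma}\label{lem:near}
The following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|V_C|>(2c-\frac52)\Delta$.
\item Every $x\in V_C$ has fewer than $\Delta/2$ neighbors outside $V_C$.
\item If a set $Z$ of at most $2(c-1)$ vertices dominates $V_C$, and $a,b\in V_C$, then $Z\cup\{a,b\}$ contains no IT of $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{lem:own} for the other trees, $|V_S\setminus V_C|\le(2m-2(c-1))\Delta$. By \eqref{eq:size}, $|V_S|>(2m-\frac12)\Delta$.

(ii) By Lemmas~\ref{lem:clean} and~\ref{lem:switch}, some similar configuration contains $x$. For that configuration, $A_x$ consists of more than $\Delta/2$ neighbors of $x$ by \eqref{eq:half}, and $A_x\subseteq V_C$ by Lemma~\ref{lem:switch}.

(iii) Suppose that $T\subseteq Z\cup\{a,b\}$ is an IT of $C$. Delete $N(T)$ from the parts outside $C$. What remains of these parts has deficiency at least $D$, because any of its partial ITs can be combined with $T$. So Lemma~\ref{lem:chain} gives a set $S'$ of parts outside $C$ such that $V_{S'}\setminus N(T)$ is dominated by a set $Z'$ of at most $2(|S'|-D)$ vertices. Each vertex of $V_{C\cup S'}$ is dominated by $Z\cup Z'$ or is a neighbor of $a$ or $b$ outside $V_C$. By (ii),
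\[
|V_{C\cup S'}|\le\bigl(2(c-1)+2(|S'|-D)+1\bigr)\Delta=\bigl(2(|C\cup S'|-D)-1\bigr)\Delta,
\]
contrary to \eqref{eq:size}.
\end{proof}

Suppose, for a contradiction, that $C$ has an IT $T^*$. The plan is to switch the vertices of $T^*$ into the tree one after another, along a growing path. We do not require the edges of this path to form an induced matching.

\begin{definition}\label{def:frame}
A \emph{frame} consists of $c-1$ edges of $G$ that form a tree on $C$, together with distinct parts $P_0,\dots,P_j\in C$, where $j\ge0$. Writing $Z$ for the set of ends of these edges and $t_i$ for the vertex of $T^*$ in $P_i$, we require that
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item for $0\le i<j$, one of the edges is $t_iy_i$ with $y_i\in P_{i+1}$;
\item for $0\le h<i<j$, the vertex $y_i$ is adjacent to neither $t_h$ nor $y_h$;
\item each of the remaining edges is a component of $G[Z]$.
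\end{enumerate}
The edges in \textup{(F1)} form the \emph{stem}, and the others are \emph{free}. The frame is \emph{dominating} if $Z$ dominates $V_C$.
\end{definition}

Root a frame at any part, and let $P_h$ be the part among $P_0,\dots,P_j$ that is closest to the root. The lower ends of the stem are $t_0,\dots,t_{h-1},y_h,\dots,y_{j-1}$. By (F2), (F3) and the independence of $T^*$, the set of all lower ends of the frame is independent. Consequently:
\begin{enumerate}[label=$(\ast)$]
\item if a vertex $a$ of the root has no neighbor among the lower ends, then $Z+a$ contains an IT of $C$.
\end{enumerate}
For a dominating frame this cannot happen, by Lemma~\ref{lem:near}(iii).

\begin{lemma}\label{lem:frame}
Let $vw$ be a free edge of a dominating frame, and let $a\in V_C$ be a vertex whose only neighbor on the free edges is $v$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $a$ has no neighbor on the stem, then replacing $vw$ by $va$ gives a dominating frame with the same parts $P_0,\dots,P_j$ and the same stem.
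\item If $a=t_j$, then replacing $vw$ by $va$ and appending this edge to the stem gives a dominating frame.
\end{enumerate}
\end{lemma}

\begin{proof}
Root the frame at the part of $a$. In both cases $a$ is adjacent to no lower end of the stem; in case (ii) these ends are $t_0,\dots,t_{j-1}$. By $(\ast)$ and Lemma~\ref{lem:near}(iii), $a$ is adjacent to some lower end, which must be $v$. As in Lemma~\ref{lem:switch}, it follows that the new edges form a tree on $C$.

The other free edges still satisfy (F3), since $a$ has no neighbor on them. In case (i), the edge $va$ also satisfies (F3). In case (ii), let $y_j=v$ and let $P_{j+1}$ be its part. This part differs from $P_0,\dots,P_j$ because the new edges form a tree, and $y_j$ satisfies (F2) because $vw$ was free. So in both cases we have a frame, with vertex set $Z'\subseteq Z+a$.

If some $b\in V_C$ had no neighbor in $Z'$, then $(\ast)$, applied to the new frame rooted at the part of $b$, would give an IT of $C$ inside $Z\cup\{a,b\}$. This contradicts Lemma~\ref{lem:near}(iii).
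\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Setup~\ref{setup} holds with $D\ge d+1$, and a configuration has $D$ disjoint trees. So it suffices to derive a contradiction from the existence of $T^*$.

By Lemma~\ref{lem:own}, the edges of $G[I\cap V_C]$ form a dominating frame with $j=0$ and arbitrary $P_0\in C$. Choose a dominating frame with $j$ as large as possible and, subject to this, such that $t_j$ has as few neighbors as possible on the free edges. Root it at $P_j$. By $(\ast)$ and Lemma~\ref{lem:near}(iii), $t_j$ is adjacent to a lower end. This end lies on a free edge, since the lower ends of the stem belong to $T^*$. If $t_j$ had no other neighbor on the free edges, then Lemma~\ref{lem:frame}(ii) would increase $j$.

Thus there are distinct neighbors $w_1,w_2$ of $t_j$, lying on free edges $v_1w_1$ and $v_2w_2$. Let $B_i$ be the set of vertices of $V_C$ whose only neighbor in $Z$ is $v_i$. These two sets are disjoint, and Lemma~\ref{lem:near}(i) gives
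\[
|B_i|\ge|V_C|-(2c-3)\Delta>\Delta/2 .
\]
Hence, for some $i$, there is a vertex $a\in B_i$ that is not adjacent to $t_j$. By Lemma~\ref{lem:frame}(i), we may replace $v_iw_i$ by $v_ia$. This lowers the number of neighbors of $t_j$ on the free edges, a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Write $r=q(d+1)+k$ with $0\le k\le d$. Theorem~\ref{thm:main}, Corollary~\ref{cor:exact} and the construction in Section~\ref{sec:cor} show that $n(r,d+1,\Delta)=n(q,1,\Delta)$ whenever $q\ge8d+5$, that is, whenever $r\ge8d^2+13d+5$. The corresponding range in \cite{HMZ} is $r\ge12d^2+20d+7$.

The bound in Theorem~\ref{thm:structure} cannot be lowered in general. For $r=3$, $d=1$ and even $\Delta$ it equals $\Delta/2$. The complete tripartite graph with parts of size $\Delta/2$ has no $2$-IT, yet any two of its sets of parts without an IT intersect. It would be interesting to know how far the bound can be lowered if obstructions built from complete multipartite graphs, such as those in \cite[Section 2]{HMZ}, are allowed in the conclusion. For $d=0$, approximate structure theorems have been proved by topological methods in \cite{HW}.

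Finally, it matters in Definition~\ref{def:conf} that $m$ comes from an optimal chain, because a smaller dominating matching need not survive a switch. For $\Delta\ge5$, take parts $V_1\ni v$ and $V_2\ni w$ of size $\Delta$, and a part $V_3$ that is the disjoint union of two sets $A$ and $B$ of size $\Delta-1$. Join $v$ to $V_2$, $w$ to $V_1$, $A$ to $V_1-v$, and $B$ to $V_2-w$, in each case completely. Setup~\ref{setup} holds with $D=1$. The set $\{v,w\}$ dominates $V_1\cup V_2$ and has no neighbor in $V_3$, but it stops dominating $V_1$ when $w$ is replaced by any other vertex of $V_2$.

\end{document}
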